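\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Rb{\mathbb{R}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Tc{\mathcal{T}}
\newcommand\Gc{\mathcal{G}}
\newcommand\hf{\tfrac12}
\newcommand\du{\frac{du}{2\pi i}}
\newcommand\dv{\frac{dv}{2\pi i}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\res{\operatorname{res}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\sm[1]{\langle #1\rangle}
\newcommand\br[2]{\left[\begin{array}{c}#1\\ #2\end{array}\right]}
\newcommand\mt[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}

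\title[Connection constants in rank $N$]{Connection constants for the Fuji-Suzuki-Tsuda system and the hypergeometric kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the connection problem between $t=0$ and $t=\infty$ for the tau function of the Fuji-Suzuki-Tsuda system, a rank $N$ analog of Painlev\'e~VI. For every $N$, the generic tau function is a Fredholm determinant with a scalar Mellin-Barnes kernel. An exact identity relates it to a determinant of the same kind in the variable $1/t$, and the constant in this identity is a finite product of Barnes functions. We also prove Lisovyy's conjectures for the hypergeometric, Whittaker and Macdonald kernel, in the stronger form of exact formulas.
\end{abstract}
\maketitle

\section{Introduction}
A $\tau$-function of Painlev\'e type is specified by its logarithmic derivative. Local analysis therefore gives its expansion at each singular point only up to a constant factor, and the ratio of two such factors has to be found by other means. The classical example is Dyson's constant \cite{dyson} in the large gap asymptotics of the sine kernel determinant.

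Lisovyy \cite{L} studied this question for the determinant $D(t)$ of the hypergeometric kernel \cite{BO}, which depends on four parameters $z,z',w,w'$ and is a Painlev\'e~VI (PVI) $\tau$-function \cite{BD}. For $0\le\re(z+z')<1$ he found that $D(t)\sim C(1-t)^{zz'}$ as $t\to1$, and conjectured that
\begin{equation}\label{C}
C=G\br{1-z,1+z,1-z',1+z',1+w,1+w',1+z+z'+w,1+z+z'+w'}{1-z-z',1+z+z',1+z+w,1+z+w',1+z'+w,1+z'+w'}.
\end{equation}
Here $G$ is the Barnes function, and the bracket denotes the product over the upper row divided by the product over the lower one. He made similar conjectures for the Whittaker and Macdonald kernel, and deduced the last one for $z=z'\in[0,\frac12)$ from a theorem of Tracy \cite{tracy}. Constants closely related to the Macdonald case were computed in \cite{BT,TW}.

The connection constant for the generic PVI $\tau$-function was later conjectured in \cite{ILT} and established by Its, Lisovyy and Prokhorov \cite{ILP}. Convergent expansions were obtained in \cite{GL}. The function $D(t)$ is a degenerate case, which lies outside the assumptions of \cite{ILP}. For Painlev\'e~V, which governs the Whittaker kernel, generic constants were conjectured in \cite{LNR}. Recent results on other Painlev\'e equations can be found in \cite{gav,ILTZ}. For Fuchsian systems of rank $N>2$, the problem is reduced in \cite{ILP} to 3-point inverse monodromy problems, but the constant is not evaluated. The closest relative of PVI in rank $N$ is the Fuji-Suzuki-Tsuda (FST) system \cite{FS,tsuda}. Gavrylenko, Iorgov and Lisovyy \cite{GIL} represented its $\tau$-function by a block Fredholm determinant and by a series at $t=0$. To our knowledge, its connection constant has not been computed for any $N\geq3$.

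In this paper we compute this constant, between $t=0$ and $t=\infty$, for all $N$ and for the full $(2N-2)$-parameter family of generic solutions. For $N=2$ the problem is equivalent to the one solved in \cite{ILP}, and only the proof is new. Our formula remains valid in degenerate cases, where it contains (\ref{C}) and a rank $N$ extension of it. The third singular point $t=1$, which for $N\ge3$ is of a different nature, is not considered.

The proof combines two facts. First, the $\tau$-function is the determinant of a product of two scalar Hankel operators. To show this we use Riemann-Hilbert problems for integrable operators \cite{IIKS,BC}, Birkhoff's theory of difference equations \cite{birkhoff,borodin}, and a duality between difference and differential systems in the spirit of \cite{AB,harnad}. Second, such determinants obey an exact reflection formula. It is a relative of the Borodin-Okounkov identity, and we prove it by Wiener-Hopf factorization as in \cite{BCh,BW} and a Helton-Howe trace computation \cite{HH}. Its asymptotic consequence is an Akhiezer-Kac theorem of the kind obtained by Bothner \cite{bothner}.

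Section~\ref{sfst} introduces the FST system and the data that label its solutions. The determinants are defined in Section~\ref{sdet} and identified with $\tau$-functions in Section~\ref{srh}. The reflection formula is proved in Section~\ref{srefl}. Our main result, Theorem~\ref{main}, is in Section~\ref{smain}. Sections~\ref{shyp} and~\ref{slim} prove the three conjectures of \cite{L} (Theorems~\ref{hyp} and~\ref{lim}). Appendix~A lists the properties of $G$ that we use.

\section{FST system and JMU $\tau$-function}\label{sfst}
Consider the Schlesinger equations for $N\times N$ matrices,
\begin{equation}\label{schl}
\frac{dA_0}{dt}=\frac{[A_t,A_0]}{t},\qquad \frac{dA_1}{dt}=\frac{[A_t,A_1]}{t-1},\qquad A_0+A_t+A_1=B=\diag(\beta_1,\dots,\beta_N).
\end{equation}
The FST system is the case where $A_t$ and $A_1$ have rank at most one. The eigenvalues $\alpha_1,\dots,\alpha_N$ of $A_0$ and the trace $\Lambda=\tr A_t$ are conserved. For fixed $\alpha,\beta,\Lambda$ the phase space has dimension $2N-2$, and $N=2$ gives the general PVI equation \cite{GIL}. The Jimbo-Miwa-Ueno (JMU) $\tau$-function is given by
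\begin{equation}\label{jmu}
\frac{d}{dt}\ln\tau=\frac{\tr A_0A_t}{t}+\frac{\tr A_1A_t}{t-1}.
\end{equation}

For $x\in\Cb^n$ we write $\sm{x}=\sum x_k$, $\sm{x^2}=\sum x_k^2$ and
\[
\Gamma^\pm_x(u)=\prod_{k=1}^n\Gamma\bigl(\hf\mp(u-x_k)\bigr),\qquad
S_x(u)=\frac1{\Gamma_x^+(u)\Gamma^-_x(u)}=\prod_{k=1}^n\frac{\cos\pi(u-x_k)}{\pi}.
\]
Let $\Tc_n$ be the span of $e^{i\pi ju}$ with $j=-n,-n+2,\dots,n$. Factorization of polynomials shows that an element of $\Tc_n$ which behaves as $(2\pi)^{-n}e^{\mp i\pi(nu-c)}$ for $\im u\to\pm\infty$ equals $S_x$ for some $x$ with $\sm{x}=c$.

We call $\alpha,\beta,\sigma,\rho\in\Cb^N$, $p\in\Cb^{N-1}$ \emph{admissible data} if, with $P=S_p$,
\begin{enumerate}
\item[(D1)] $\sm\sigma+\sm\rho=\sm\alpha+\sm\beta$, and $S_\alpha S_\beta-S_\sigma S_\rho=PQ$ for some nonzero $Q\in\Tc_{N-1}$;
\item[(D2)] no two entries of $\alpha,\beta,\sigma,\rho,p$ differ by a nonzero integer.
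\end{enumerate}
The data are \emph{generic} if, in addition, these $5N-1$ numbers are distinct.

Given $\alpha,\beta,\Lambda$, one may prescribe $p$ and $\sigma$ in general position, subject to $\sm\sigma=\sm\alpha+\Lambda$. These are $2N-2$ parameters. Then $Q$ is found by interpolation from $PQ=S_\alpha S_\beta$ at the $N$ points $\sigma_k+\frac12$, and $\rho$ is found from $S_\rho=(S_\alpha S_\beta-PQ)/S_\sigma$.

\section{Mellin-Barnes determinants}\label{sdet}
Let $\Lc_\pm$ be upward oriented contours, vertical outside a compact set, with $\Lc_-$ to the left of $\Lc_+$ at a distance $d>0$. Let $f$ and $g$ be holomorphic and exponentially decaying along $\Lc_+$ and $\Lc_-$, respectively. Put $f_s(u)=s^uf(u)$ and $g_s(u)=s^{-u}g(u)$. The formulas
\begin{equation}\label{FG}
(\mathsf Fh)(v)=\int_{\Lc_+}\frac{f_s(u)h(u)}{u-v}\du,\qquad
(\mathsf Gh)(u)=\int_{\Lc_-}\frac{g_s(v)h(v)}{u-v}\dv
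\end{equation}
define Hilbert-Schmidt operators between $L^2(\Lc_+)$ and $L^2(\Lc_-)$. We set $\Delta(s|f,g)=\det(1-\mathsf{GF})$. The Fredholm expansion and Andr\'eief's identity give
\begin{equation}\label{Delta}
\Delta(s|f,g)=\sum_{n\ge0}\frac{(-1)^n}{n!^2}\int_{\Lc_+^n}\int_{\Lc_-^n}\det\Bigl(\frac1{u_i-v_j}\Bigr)^2\prod_{k=1}^n f_s(u_k)g_s(v_k)\frac{du_k\,dv_k}{(2\pi i)^2}.
\end{equation}
By Hadamard's inequality, the squared determinant is at most $n^nd^{-2n}$ in modulus. Hence the series converges, and is holomorphic in $s$ and in any parameters, as long as $f_s,g_s$ are locally uniformly integrable.

Usually $f$ and $g$ will be ratios of gamma functions times entire functions. The poles of numerator factors $\Gamma(c-u)$ are then called \emph{right} poles, and those of $\Gamma(c+u)$ \emph{left} poles. We require $\Lc_+$ to separate the left and right poles of $f$, and $\Lc_-$ those of $g$. This is possible if no right pole of $f$ is a left pole of $f$ or $g$, and no right pole of $g$ is a left pole of $g$. By Cauchy's theorem, $\Delta$ does not depend on the choice of such contours.

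For admissible data, define
\begin{equation}\label{fg}
f=P\,\Gamma^-_\alpha\Gamma^-_\beta\,\frac{\Gamma^+_\sigma}{\Gamma^-_\sigma},\qquad
g=Q\,\Gamma^+_\alpha\Gamma^+_\beta\,\frac{\Gamma^-_\sigma}{\Gamma^+_\sigma},\qquad
\Dc(s|\sigma,P,Q)=\Delta(s|f,g).
\end{equation}
The contours exist by (D2). In vertical strips $f$ and $g$ decay like a power of $|u|$ times $e^{-\pi|\im u|}$, so $\Dc$ is holomorphic for $|\arg s|<\pi$. By (D1),
\begin{equation}\label{1fg}
1-fg=\frac{S_\sigma S_\rho}{S_\alpha S_\beta}.
\end{equation}

\begin{lem}\label{series}
If the $\sigma_k$ are distinct modulo $\Zb$ and $|s|<1$, then
\begin{equation}\label{ser}
\Dc(s|\sigma,P,Q)=\sum_{|I|=|J|}\det\Bigl(\frac1{u-v}\Bigr)^2_{u\in I,\,v\in J}\ \prod_{u\in I}s^u\res_uf\ \prod_{v\in J}s^{-v}\res_vg.
\end{equation}
The sum is over finite sets $I\subset\{\sigma_k+\frac12+n\}$ and $J\subset\{\sigma_k-\frac12-n\}$, where $1\le k\le N$, $n\in\Zb_{\ge0}$, and it converges absolutely.
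\end{lem}
\begin{proof}
Write $f=(P/S_\sigma)\cdot\Gamma^-_\alpha\Gamma^-_\beta/(\Gamma^-_\sigma)^2$. The first factor is antiperiodic and decays like $e^{-\pi|\im u|}$. The second grows at most polynomially for large $\re u$. Thus $\Lc_+$ can be moved to $+\infty$ in each term of (\ref{Delta}), and the residues of $f$ grow at most polynomially. Move $\Lc_-$ to $-\infty$ in the same way. Hadamard's inequality again gives absolute convergence.
\end{proof}
This is an expansion in Cauchy determinants, as in \cite{GL,GIL}. The proof uses (D2) only through the existence of the contours.

\section{FST system from a Riemann-Hilbert problem}\label{srh}
In this section $t=-s$, and a dot denotes $s\partial_s=t\partial_t$. For generic data we choose the contours so that, for every entry $x$ of $\alpha,\beta,\sigma$ and all $n\in\Zb_{\ge0}$, the point $x+\frac12+n$ is to the right of $\Lc_+$ and $x-\frac12-n$ is to the left of $\Lc_-$.

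\subsection{Derivation}
\begin{prop}\label{direct}
For generic data there is a solution of the FST system, defined where $\Dc\ne0$, with parameters $\alpha$, $\beta$, $\Lambda=\sm\sigma-\sm\alpha$ and
\begin{equation}\label{tau}
\tau(t)=\mathrm{const}\cdot s^{(\sm{\sigma^2}-\sm{\alpha^2}-\Lambda^2)/2}\,\Dc(s|\sigma,P,Q).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: the Riemann-Hilbert problem.} Let $e_1,e_2$ be the standard basis of $\Cb^2$. Since $\Dc\neq0$, the equations
\[
y_1=e_1+\mathsf Gy_2,\qquad y_2=e_2+\mathsf Fy_1
\]
have a unique bounded solution. The integrals (\ref{FG}) extend it to a matrix $Y=(y_1,y_2)$, holomorphic off $\Lc_\pm$. Let $Y_L$, $M$, $Y_R$ be its restrictions to the left, middle and right regions. By the Plemelj formula,
\begin{equation}\label{jump}
M=Y_R\mt1{f_s}01=Y_L\mt10{g_s}1.
\end{equation}
The densities are analytic and decay exponentially, so $Y=\mathbf 1+Y_1u^{-1}+Y_2u^{-2}+O(u^{-3})$ uniformly as $u\to\infty$. Liouville's theorem gives $\det Y=1$. The derivative $s\partial_s(\mathsf{GF})$ has the rank one kernel $(\mathsf G1)(u)f_s(u')$. Hence
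\begin{equation}\label{dlog}
\dot\Dc/\Dc=-\int_{\Lc_+}f_s\cdot(1-\mathsf{GF})^{-1}\mathsf G1\,\du=(Y_1)_{22}=-(Y_1)_{11}.
\end{equation}

\emph{Step 2: a difference equation.} By (\ref{jump}), $M$ extends meromorphically to $\Cb$, with poles only in the sets $\sigma_k+\frac12+\Zb$. Put
\[
r_1=t\prod_k\frac{v-\alpha_k}{v-\sigma_k},\quad r_2=\prod_k\frac{v-\sigma_k}{v-\beta_k},\quad r=\diag(r_1,r_2),\quad
R(v)=M(v+\hf)\,r(v)\,M(v-\hf)^{-1}.
\]
Write $f_\pm=f_s(v\pm\frac12)$ and $g_\pm=g_s(v\pm\frac12)$. From (\ref{fg}) we get $f_+/f_-=g_-/g_+=r_1/r_2$. Therefore $M$ may be replaced by $Y_R$, or by $Y_L$, in both places in the definition of $R$. This shows that $R$ is regular at $\sigma_k+n$ for integer $n\ne0$. Near $v=\sigma_k$ we have
\[
R(v)=Y_R(v+\hf)\mt{r_1(1-f_-g_-)}{r_2f_+}{-r_2g_-}{r_2}Y_L(v-\hf)^{-1}.
\]
This is regular too, because $r_2$ and, by (\ref{1fg}), $1-f_-g_-$ vanish at $\sigma_k$. Thus $R$ has only the simple poles $\beta_k$. In vertical strips $M-Y$ decays exponentially, so $R$ has, in all directions, the same expansion at infinity as $Y(v+\frac12)r(v)Y(v-\frac12)^{-1}$. Hence $R$ is rational:
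\begin{equation}\label{R}
R_{ij}(v)=\diag(t,1)_{ij}+\eta_j(v-B)^{-1}\xi_i .
\end{equation}
Here the columns $\xi_1,\xi_2$ and the rows $\eta_1,\eta_2$ have the $N$ components
\[
(\xi_i)_k=M_{i2}(\beta_k+\hf),\qquad (\eta_j)_k=(M^{-1})_{2j}(\beta_k-\hf)\,\res_{\beta_k}r_2 .
\]
Define
\begin{equation}\label{A}
A_t=\xi_1\eta_1/t,\qquad A_1=\xi_2\eta_2,\qquad A_0=B-A_t-A_1.
\end{equation}
Formulas (\ref{R}) and (\ref{A}) imply $\det R=t\det(v-A_0)/\det(v-B)$. Since $\det R=r_1r_2$, the eigenvalues of $A_0$ are the $\alpha_k$.

Let $E=\diag(1,0)$ and $U=[Y_1,E]$. The terms of order $v^{-1}$ in $R(v)Y(v-\frac12)\sim Y(v+\frac12)r(v)$ give
\begin{equation}\label{o1}
\eta_1\xi_1=t\Lambda,\qquad \eta_2\xi_1=(t-1)U_{12},\qquad \eta_1\xi_2=(t-1)U_{21}.
\end{equation}
The $(1,1)$ entry at order $v^{-2}$ gives
\begin{equation}\label{o2}
\eta_1B\xi_1+(\eta_2\xi_1)\,U_{21}=-t(Y_1)_{11}+\tfrac t2\bigl(\sm{\sigma^2}-\sm{\alpha^2}+\Lambda^2\bigr).
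\end{equation}

\emph{Step 3: the deformation.} The jumps of $Ys^{uE}$ do not depend on $s$. Thus $\dot YY^{-1}+uYEY^{-1}$ is entire, and it equals $uE+U$. It follows that $\dot M=(uE+U)M-uME$, whence
\begin{align*}
\dot\xi_1&=(B+\hf)\xi_1+U_{12}\xi_2,&\dot\xi_2&=U_{21}\xi_1,\\
\dot\eta_1&=-\eta_1(B-\hf)-U_{21}\eta_2,&\dot\eta_2&=-U_{12}\eta_1 .
\end{align*}
With (\ref{o1}) this gives $\dot A_1=\frac{t}{t-1}[A_t,A_1]$ and $\dot A_t=[B,A_t]-\frac1{t-1}[A_t,A_1]$, which is equivalent to (\ref{schl}). Finally, by (\ref{jmu}) and (\ref{o1}),
\[
\frac{\dot\tau}\tau=\tr BA_t-\Lambda^2+\frac{\tr A_1A_t}{t-1}=\frac{\eta_1B\xi_1+(\eta_2\xi_1)U_{21}}t-\Lambda^2 .
\]
Now (\ref{o2}) and (\ref{dlog}) yield (\ref{tau}).
\end{proof}

\subsection{Converse statement}
We need the following theorem of Birkhoff \cite{birkhoff}, see also \cite[Section~1]{borodin}. Let $R(v)=\diag(t,1)+R_1v^{-1}+\dots$ be rational, with $t\notin\Rb$. Then the equation $\Psi(v+\frac12)=R(v)\Psi(v-\frac12)$ has two meromorphic solutions with the asymptotics
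\[
\bigl(\mathbf 1+O(u^{-1})\bigr)\diag\bigl(t^uu^{d_1},u^{d_2}\bigr),\qquad d_1=(R_1)_{11}/t,\quad d_2=(R_1)_{22},
\]
one in every right half-plane and the other in every left half-plane. (The rational case reduces to the usual polynomial one by a scalar product of gamma functions.)

Take any FST solution with the $\beta_k$ distinct modulo $\Zb$, and a point $t\notin\Rb$ where it is regular. Factor $A_t,A_1$ as in (\ref{A}) and define $R$ by (\ref{R}). Then $d_1=\Lambda$ and $d_2=\sm\beta-\sm\alpha-\Lambda$. After multiplying Birkhoff's solutions on the right by diagonal matrices, we obtain solutions $\Psi_R,\Psi_L$ of
\begin{equation}\label{Psi}
\Psi(v+\hf)\diag(-1,1)=R(v)\Psi(v-\hf)
\end{equation}
with the asymptotics $\bigl(\mathbf 1+O(u^{-1})\bigr)\diag\bigl(s^u(\pm u)^{d_1},(\pm u)^{d_2}\bigr)$, the upper sign referring to $\Psi_R$.

By (\ref{Psi}), $\Psi_L$ has at most simple poles at $\beta_k+\frac12+n$, and $\Psi_R^{-1}$ at $\beta_k-\frac12-n$, where $n\in\Zb_{\ge0}$. So $S_\beta\Psi_R^{-1}\Psi_L$ is entire. The diagonal entries of $\Psi_R^{-1}\Psi_L$ are periodic and tend to $e^{\mp i\pi d_1}$, $e^{\mp i\pi d_2}$ as $\im u\to\pm\infty$. The other two entries are antiperiodic, and are $o(e^{\pi|\im u|})$ because $|\arg s|<\pi$. Consequently,
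\begin{equation}\label{birk}
S_\beta\Psi_R^{-1}\Psi_L=\mt{S_\rho}{P}{-Q}{S_\sigma},\qquad \sm\sigma=\sm\alpha+\Lambda,\quad \sm\rho=\sm\beta-\Lambda,\quad P,Q\in\Tc_{N-1}.
\end{equation}
We call the solution \emph{generic} if $P$ is a nonzero multiple of some $S_p$ and the entries of $\alpha,\beta,\sigma,\rho,p$ are distinct modulo $\Zb$. Rescaling $\xi_1,\eta_1$, we may then assume that $P=S_p$.

\begin{prop}\label{converse}
Up to constant diagonal conjugation, every generic solution is the solution of Proposition~\ref{direct} for the data (\ref{birk}).
\end{prop}
\begin{proof}
Define $Y_R,Y_L$ by
\[
\Psi_R=Y_R\diag\bigl(s^u\Gamma^-_\alpha/\Gamma^-_\sigma,\ \Gamma^-_\sigma/\Gamma^-_\beta\bigr),\qquad
\Psi_L=Y_L\diag\bigl(s^u\Gamma^+_\sigma/\Gamma^+_\alpha,\ \Gamma^+_\beta/\Gamma^+_\sigma\bigr).
\]
Then $Y_R$ is holomorphic to the right of $\Lc_-$ and $Y_L$ to the left of $\Lc_+$. Both tend to $\mathbf 1$ there, and both satisfy $Y(v+\frac12)r=RY(v-\frac12)$. Since $\det R=\det r$, their determinants are periodic and hence equal to $1$. Define $f,g$ by (\ref{fg}). Then (\ref{birk}) becomes
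\[
Y_R^{-1}Y_L=\mt{S_\sigma S_\rho/(S_\alpha S_\beta)}{f_s}{-g_s}{1}.
\]
Taking determinants gives (D1), and then (\ref{jump}) holds for a suitable $M$. We have thus obtained a solution $Y$ of the Riemann-Hilbert problem of Step~1. It is unique by Liouville's theorem.

If $h=\mathsf{GF}h$, the row $(\mathsf{GF}h,\mathsf Fh)$ has the jumps (\ref{jump}) and vanishes at infinity. Its product with $Y^{-1}$ is entire, hence zero, so $h=0$. Thus $\Dc(s)\ne0$, and Proposition~\ref{direct} produces the same $Y$ and the same $R$. The residues of $R$ are nonzero, so $R$ determines the initial values (\ref{A}) up to diagonal conjugation.
\end{proof}

\section{Reflection formula}\label{srefl}
Let $f\not\equiv0$ and $g$ be holomorphic and exponentially decaying in a strip around $i\Rb$, and suppose that $fg\notin[1,\infty)$ on $i\Rb$. Take $\Lc_\pm=\pm\delta+i\Rb$ with small $\delta>0$. Split the principal logarithm as
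\[
\ell=\ln(1-fg)=\ell_++\ell_-,
\]
where $\ell_+$ is holomorphic in the closed left half-plane, $\ell_-$ in the closed right half-plane, and both vanish at infinity. Put
\[
\tilde f=fe^{\ell_+-\ell_-},\qquad \tilde g=ge^{\ell_--\ell_+},\qquad F=fe^{-\ell_-},\qquad H=ge^{-\ell_+}.
\]
The function $\ell F'/F$ is regular on $i\Rb$, since $\ell$ vanishes at the zeros of $f$.

\begin{prop}\label{refl}
For all $s>0$,
\begin{equation}\label{reflf}
\Delta(s|f,g)=s^\kappa\exp\Bigl(\int_{i\Rb}\ell\,\frac{F'}F\du\Bigr)\,\Delta(s^{-1}|\tilde g,\tilde f),\qquad \kappa=\int_{i\Rb}\ell\,\du .
\end{equation}
\end{prop}
\begin{proof}
Replacing $f,g$ by $f_s,g_s$, we may take $s=1$. If $f$ is replaced by $\varepsilon f$, both sides are holomorphic in $\varepsilon$ near $[0,1]$. We may therefore assume that $f$ is multiplied by a small constant.

Let $\mathcal A$ be the Banach algebra of functions $h(u)=c+\int_\Rb\hat h(x)e^{ux}dx$ with $e^{\delta|x|}\hat h\in L^1\cap L^\infty$. It contains $f,g,\ell_\pm,F,H$, and by the previous reduction we may assume $\|F\|\,\|H\|<1$. Let $W(h)$ be the operator on $L^2(0,\infty)$ with kernel $c\,\delta(x-y)+\hat h(x-y)$. The operator $K(h_1,h_2)=W(h_1h_2)-W(h_1)W(h_2)$ has the kernel $\int_0^\infty\hat h_1(x+r)\hat h_2(-r-y)\,dr$. It is a product of two Hilbert-Schmidt operators, with trace $\int_0^\infty x\,\hat h_1(x)\hat h_2(-x)\,dx$. If $h_1,h_2$ vanish at infinity, Parseval's identity gives
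\begin{equation}\label{hh}
\tr\,[W(h_1),W(h_2)]=-\int_\Rb x\,\hat h_1(x)\hat h_2(-x)\,dx=-\int_{i\Rb}h_1'h_2\du .
\end{equation}

The kernel of $K(f,g)$ is
\begin{equation}\label{Kfg}
\int_{\Lc_+}\int_{\Lc_-}\frac{f(u)g(v)\,e^{-ux+vy}}{u-v}\du\dv .
\end{equation}
In the Fredholm series of this kernel, integration over the $x_k$ produces $\prod_k(u_k-v_k)^{-1}$, and symmetrization gives (\ref{Delta}). So $\Delta(1|f,g)=\det(1-K(f,g))$, and likewise for $\tilde g,\tilde f$.

Since $\hat\ell_\pm$ is supported on $\pm x\geq0$, we have $K(e^{\pm\ell_-},h)=K(h,e^{\pm\ell_+})=0$ for all $h\in\mathcal A$. Hence $V_\pm=W(e^{\ell_\pm})$ are invertible, and with $X=W(F)$, $Z=W(H)$,
\begin{align*}
V_-(1+XZ)V_+&=W(1-fg)+W(f)W(g)=1-K(f,g),\\
V_-(1+ZX)V_+&=W(1-fg)+W(\tilde g)W(\tilde f)=1-K(\tilde g,\tilde f).
\end{align*}
The ratio of the two determinants in (\ref{reflf}) is therefore $\det\Theta(1)$, where $\Theta(\lambda)=(1+\lambda XZ)(1+\lambda ZX)^{-1}$. Since $[X,Z]$ is trace class, so is $\Theta-1$, and for $0\le\lambda\le1$
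\[
\partial_\lambda\ln\det\Theta=\tr\bigl((1+\lambda XZ)^{-1}XZ-(1+\lambda ZX)^{-1}ZX\bigr)=\tr\,\bigl[X,\,Z(1+\lambda XZ)^{-1}\bigr].
\]
The map $W$ is multiplicative modulo trace class operators. Thus $Z(1+\lambda XZ)^{-1}$ differs from $W\bigl(H/(1+\lambda FH)\bigr)$ by a trace class operator, whose commutator with $X$ has zero trace. By (\ref{hh}),
\[
\ln\det\Theta(1)=-\int_0^1d\lambda\int_{i\Rb}\frac{F'H}{1+\lambda FH}\du=-\int_{i\Rb}\frac{F'}F\ln(1+FH)\du .
\]
It remains to note that $1+FH=e^{-\ell}$.
\end{proof}

When $1-fg$ is trigonometric, the integrals in (\ref{reflf}) can be evaluated.
\begin{lem}\label{barnes}
Suppose that $1-fg=\prod_j\bigl(\cos\pi(u-x_j)\bigr)^{-\epsilon_j}$, where $\epsilon_j=\pm1$, $\sum\epsilon_j=\sum\epsilon_jx_j=0$ and $|\re x_j|<\frac12$. Then
\[
e^{\ell_\pm}=\prod_j\Gamma\bigl(\hf\mp(u-x_j)\bigr)^{\epsilon_j},\qquad \kappa=\frac12\sum_j\epsilon_jx_j^2,
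\]
and for $|\re c|<\frac12$
\begin{equation}\label{int}
\exp\Bigl(\frac1{2\pi i}\int_{i\Rb}\ell\;d\ln\Gamma\bigl(\hf\pm(u-c)\bigr)\Bigr)=\prod_jG\bigl(1\pm(x_j-c)\bigr)^{\pm\epsilon_j}.
\end{equation}
\end{lem}
\begin{proof}
By Stirling's formula, the sums $\sum\epsilon_j\ln\Gamma(\frac12\mp(u-x_j))$ are $\mp\frac1{2u}\sum\epsilon_jx_j^2+O(u^{-2})$ in the respective half-planes. So they equal $\ell_\pm$. The value of $\kappa$ follows on letting $v\to-\infty$ in
\[
\ell_+(v)=\int_{i\Rb}\frac{\ell(u)}{u-v}\du,\qquad\re v<0.
\]
On $i\Rb$ the digamma function satisfies
\[
\psi(\hf+u-c)=\ln m-\sum_{n=0}^{m-1}\frac1{u-c+\frac12+n}+O\Bigl(\frac{1+|u|}m\Bigr).
\]
With the upper signs, the left side of (\ref{int}) is therefore
\[
\lim_{m\to\infty}m^\kappa\prod_{n=0}^{m-1}e^{-\ell_+(c-\frac12-n)}=\lim_{m\to\infty}m^\kappa\prod_j\left(\frac{G(1+x_j-c)}{G(1+m+x_j-c)}\right)^{\epsilon_j}.
\]
Now apply (\ref{a2}). The lower signs are obtained from $(u,x_j,c)\mapsto(-u,-x_j,-c)$.
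\end{proof}

\section{Connection formula}\label{smain}
Write $\hat G(x)=G(1+x)/G(1-x)$. Let $\Dc(s|\rho,Q,P)$ be defined by (\ref{fg}) with $\sigma,P,Q$ replaced by $\rho,Q,P$.

\begin{thm}\label{main}
For every $N\ge1$, all admissible data and $|\arg s|<\pi$,
\begin{equation}\label{conn}
\Dc(s|\sigma,P,Q)=\Upsilon\,s^{(\sm{\alpha^2}+\sm{\beta^2}-\sm{\sigma^2}-\sm{\rho^2})/2}\,\Dc(s^{-1}|\rho,Q,P),
\end{equation}
where
\begin{equation}\label{Ups}
\begin{split}
\Upsilon={}&\prod_{k,l=1}^NG\br{1+\sigma_k-\sigma_l,\ 1+\alpha_k-\rho_l,\ 1+\beta_k-\rho_l}{1+\rho_k-\rho_l,\ 1+\sigma_k-\alpha_l,\ 1+\sigma_k-\beta_l}\\
&\times\prod_{m=1}^{N-1}\prod_{l=1}^N\frac{\hat G(p_m-\alpha_l)\,\hat G(p_m-\beta_l)}{\hat G(p_m-\sigma_l)\,\hat G(p_m-\rho_l)} .
\end{split}
\end{equation}
\end{thm}
\begin{proof}
By analyticity it suffices to take $s>0$. Consider the hyperplane $\sm\sigma+\sm\rho=\sm\alpha+\sm\beta$ in the space of $x=(\alpha,\beta,\sigma,\rho)$. On it, $T=S_\alpha S_\beta-S_\sigma S_\rho$ belongs to $\Tc_{2N-2}$. Let $\mathcal B$ be the subset where the entries of $x$ are distinct modulo $\Zb$ and $T$ has $2N-2$ distinct zeros modulo $\Zb$. Every $T\in\Tc_{2N-2}$ occurs for some $x$, as one sees by factoring $S_\alpha S_\beta-T$. So $\mathcal B$ is the complement of a proper analytic subset, and is connected and dense. The admissible data with $x\in\mathcal B$ correspond to choices of $N-1$ zeros $p_m+\frac12$ of $T$, distinct modulo $\Zb$. They form an unramified covering of $\mathcal B$, on which both sides of (\ref{conn}) are holomorphic.

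Both sides are unchanged when the same constant is added to all entries of $x$ and $p$. They are also unchanged under $p_m\mapsto p_m+1$. Indeed, $P$ and $Q$ then both change sign, and by (\ref{a3}) $\Upsilon$ is multiplied by the value of $S_\sigma S_\rho/(S_\alpha S_\beta)$ at $p_m+\frac12$, which is $1$.

Let $x\in\mathcal B$ be close to $0$. By these two invariances we may assume that $|\re p_m|<\frac12$ for all $m$. By (\ref{1fg}), $|fg|<1$ on $i\Rb$. Proposition~\ref{refl} and Lemma~\ref{barnes} apply, with $\epsilon_j=1$ for the entries of $\alpha,\beta$ and $\epsilon_j=-1$ for those of $\sigma,\rho$. We have $e^{\ell_\pm}=\Gamma^\pm_\alpha\Gamma^\pm_\beta/(\Gamma^\pm_\sigma\Gamma^\pm_\rho)$, and so
\[
\tilde g=Q\,\Gamma^-_\alpha\Gamma^-_\beta\frac{\Gamma^+_\rho}{\Gamma^-_\rho},\qquad
\tilde f=P\,\Gamma^+_\alpha\Gamma^+_\beta\frac{\Gamma^-_\rho}{\Gamma^+_\rho},\qquad
F=\frac{\Gamma^+_\sigma\,\Gamma^-_\rho}{\Gamma^+_p\,\Gamma^-_p}.
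\]
Thus $\Delta(s^{-1}|\tilde g,\tilde f)=\Dc(s^{-1}|\rho,Q,P)$. By (\ref{int}), the constant in (\ref{reflf}) is
\[
\prod_j\Bigl(\prod_{k=1}^N\frac{G(1+x_j-\rho_k)}{G(1+\sigma_k-x_j)}\prod_{m=1}^{N-1}\hat G(p_m-x_j)\Bigr)^{\epsilon_j}.
\]
The factors $G(1+\sigma_k-\rho_l)$ cancel, and what remains is (\ref{Ups}).

Each component of the covering projects onto $\mathcal B$, so it contains an open set where $x$ is small. Hence (\ref{conn}) holds on the whole covering. For arbitrary admissible data $T\not\equiv0$, and by Hurwitz's theorem they are a limit of points of the covering. By (D2), the contours can be kept fixed near the limit and no Barnes function in (\ref{Ups}) vanishes there. So (\ref{conn}) holds by continuity.
\end{proof}

Together with Propositions~\ref{direct} and~\ref{converse} and Lemma~\ref{series}, the theorem describes every generic $\tau$-function on $\Cb\setminus[0,\infty)$ by two explicit series, convergent for $|t|<1$ and $|t|>1$, and gives their relative normalization. The leading terms are as follows.

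\begin{cor}
Take a generic FST solution with $|\re(\sigma_k-\sigma_l)|<1$ and $|\re(\rho_k-\rho_l)|<1$ for all $k,l$. Then
\[
\tau(t)\sim\begin{cases}c_0\,(-t)^{(\sm{\sigma^2}-\sm{\alpha^2}-\Lambda^2)/2},&t\to0,\\
c_\infty\,(-t)^{(\sm{\beta^2}-\sm{\rho^2}-\Lambda^2)/2},&t\to\infty,\end{cases}
\qquad\frac{c_\infty}{c_0}=\Upsilon .
\]
\end{cor}
\begin{proof}
In both series (\ref{ser}), all terms with $I\ne\emptyset$ have exponents with positive real part.
\end{proof}
The inequalities can be arranged by integer shifts of $\sigma$ and $\rho$ with zero sum, unless two of the $\re\sigma_k$ or two of the $\re\rho_k$ are congruent modulo $\Zb$.

\begin{eg}
For $N=1$, integration of (\ref{jmu}) gives $\Dc=(1+s)^{(\sigma-\alpha)(\beta-\sigma)}$, so the constant must be $1$. This agrees with (\ref{Ups}), because $\alpha-\rho=\sigma-\beta$ and $\beta-\rho=\sigma-\alpha$.
\end{eg}
\begin{eg}\label{egN}
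Let $\sigma=\alpha$, $\sm\rho=\sm\beta$ and $p=(\alpha_1,\dots,\alpha_{N-1})$. Then $Q=\pi^{-1}\cos\pi(u-\alpha_N)\,(S_\beta-S_\rho)$, and $f$ is the Barnes integrand of a function ${}_NF_{N-1}$. Formula (\ref{Ups}) reduces to
\[
\Upsilon=\prod_{k,l=1}^N\frac{G(1+\beta_k-\rho_l)}{G(1+\rho_k-\rho_l)}\ \prod_{l=1}^N\Bigl(\frac{G(1+\alpha_N-\rho_l)}{G(1+\alpha_N-\beta_l)}\prod_{m=1}^{N-1}\frac{G(1+\rho_l-\alpha_m)}{G(1+\beta_l-\alpha_m)}\Bigr).
\]
This is the rank $N$ extension of (\ref{C}).
\end{eg}

\section{Hypergeometric kernel determinant}\label{shyp}
Put $a=z+w'$, $b=z'+w'$, $c=z+z'+w+w'$, $\bar a=c-a$, $\bar b=c-b$ and $\gamma=\pi^{-2}\sin\pi z\sin\pi z'$. In the notation of \cite{L}, $D(t)=\det(1-K|_{(0,t)})$, where
\begin{gather*}
K(x,y)=\gamma\,\Gamma\br{1+a,1+b,1+\bar a,1+\bar b}{1+c,2+c}\frac{A(x)B(y)-B(x)A(y)}{y-x},\\
A(x)=x^{c/2}(1-x)^{-(a+b)/2}\,{}_2F_1\bigl(a,b;c;\tfrac x{x-1}\bigr),
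\end{gather*}
and $B$ is obtained from $A$ by $(a,b,c)\mapsto(a+1,b+1,c+2)$. As in \cite{L}, we assume that
\begin{equation}\label{C4}
a,b,\bar a,\bar b\notin\Zb_{<0},\qquad\re c>0 .
\end{equation}
The Fredholm series of $D(t)$ is holomorphic in the parameters on this connected set.

Introduce $\mu=\frac{z+z'}2$, $\nu=\frac{z-z'}2$, $\omega=w+\mu$, $\omega'=w'+\mu$, and abbreviate $\Gamma(x\pm y)=\Gamma(x+y)\Gamma(x-y)$. For a ratio of gamma functions $\chi(u)$, set
\begin{equation}\label{chi}
\begin{aligned}
f&=\gamma\chi\,\Gamma(\hf+u\pm\nu),&\tilde f&=\gamma\chi\,\Gamma(\hf-u\pm\nu)\frac{\Gamma(\frac12+u\pm\mu)}{\Gamma(\frac12-u\pm\mu)},\\
g&=\chi^{-1}\Gamma(\hf-u\pm\nu),&\tilde g&=\chi^{-1}\Gamma(\hf+u\pm\nu)\frac{\Gamma(\frac12-u\pm\mu)}{\Gamma(\frac12+u\pm\mu)},
\end{aligned}
\end{equation}
and $\tilde\Delta_\chi(s)=\Delta(s|\tilde g,\tilde f)$. In this section $\chi=\Gamma(\frac12-u+\omega')/\Gamma(\frac12+u+\omega)$. This is Example~\ref{egN} with $\alpha=(-\omega,\omega')$, $\beta=(\nu,-\nu)$ and $\rho=(\mu,-\mu)$.

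\begin{thm}\label{hyp}
Assume (\ref{C4}), and let $z,z',z+z'\notin\Zb\setminus\{0\}$ and $w,w',w+2\mu,w'+2\mu\notin\Zb_{<0}$. Then for all $t\in(0,1)$
\begin{equation}\label{Dexact}
D(t)=C\,\Bigl(\frac{1-t}t\Bigr)^{zz'}\tilde\Delta_\chi\Bigl(\frac{1-t}t\Bigr),
\end{equation}
with $C$ given by (\ref{C}). If $0<2\delta<1-|\re(z+z')|$, then $\tilde\Delta_\chi(s)=1+O(s^{2\delta})$ as $s\to0$. In particular, Conjecture~8 of \cite{L} holds.
\end{thm}
\begin{proof}
The assumptions ensure that contours for $\tilde g,\tilde f$ exist and that both sides are holomorphic in the parameters. It therefore suffices to prove (\ref{Dexact}) for small $z,z',w,w'$ in general position.

Write ${}_2F_1(1+a,1+b;1+c;-\xi)=\sum\phi_m\xi^m$, and define $\bar\phi_m$ in the same way from $\bar a,\bar b$. We claim that
\begin{multline}\label{ident}
\eta\,{}_2F_1(a,b;c;-\xi)\,{}_2F_1(1+\bar a,1+\bar b;2+c;-\eta)\\
-\xi\,{}_2F_1(1+a,1+b;2+c;-\xi)\,{}_2F_1(\bar a,\bar b;c;-\eta)
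=(\eta-\xi)\sum_{m,n\ge0}\frac{(c+1)\phi_m\bar\phi_n\,\xi^m\eta^n}{m+n+c+1}.
\end{multline}
Let $h(x)=(x+a)(x+b)$. After division by $(c+1)\phi_m\bar\phi_n/(h(m)h(-c-n))$, the equality of the coefficients of $\xi^m\eta^n$ reads
\[
\frac{m(c+n)h(-c)-n(c+m)h(0)}c=\frac{m(c+m)h(-c-n)-n(c+n)h(m)}{m+n+c}.
\]
This is immediate for $h=1,x,x^2$, which proves the claim.

Now pass to the variables $\xi=\frac x{1-x}$, $\eta=\frac y{1-y}$ in $K$, and apply Euler's transformation to $A(y)$ and $B(y)$. By (\ref{ident}), continued analytically to all $\xi,\eta>0$, the kernel on $(0,\frac t{1-t})$ becomes
\[
\gamma\int_0^1\varphi(r\xi)\bar\varphi(r\eta)\,dr,\qquad
\varphi(\xi)=\Gamma\br{1+a,1+b}{1+c}\xi^{c/2}\,{}_2F_1(1+a,1+b;1+c;-\xi),
\]
where $\bar\varphi$ is defined from $\bar a,\bar b$. Here and below we drop factors $k(\xi)/k(\eta)$, which do not affect the Fredholm series. Barnes' integral for ${}_2F_1$ gives
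\[
\gamma\varphi(\xi)=\xi^{(\omega-\omega'-1)/2}\int_{\Lc_+}f(u)\xi^u\du,\qquad
\bar\varphi(\eta)=\eta^{(\omega'-\omega-1)/2}\int_{\Lc_-}g(v)\eta^{-v}\dv .
\]
Integrate over $r$ and substitute $\xi=se^{-x}$, $\eta=se^{-y}$ with $s=\frac t{1-t}$. The result is the kernel (\ref{Kfg}) for $f_s,g_s$. Hence $D(t)=\Delta(s|f,g)$.

For any $\chi$ we have
\[
1-fg=\frac{\cos\pi(u+\mu)\cos\pi(u-\mu)}{\cos\pi(u+\nu)\cos\pi(u-\nu)} .
\]
Apply Proposition~\ref{refl} and Lemma~\ref{barnes}. They give $\tilde f,\tilde g$ as in (\ref{chi}), $\kappa=\nu^2-\mu^2=-zz'$ and $F=\gamma\chi\,\Gamma(\frac12+u\pm\mu)$. By (\ref{int}), a factor $\Gamma(\frac12+u+x)$ of $F$ contributes $\Gc(x)$ to the constant, and a factor $\Gamma(\frac12-u+x)$ contributes $1/\Gc(x)$, where
\[
\Gc(x)=G\br{1+x+\nu,\ 1+x-\nu}{1+x+\mu,\ 1+x-\mu}.
\]
The constant is therefore $\Gc(\mu)\Gc(-\mu)/(\Gc(\omega)\Gc(\omega'))$, which is (\ref{C}).

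Finally, the right poles of $\tilde g$ and the left poles of $\tilde f$ are $\frac12\pm\mu+n$ and $-\frac12\pm\mu-n$, $n\in\Zb_{\ge0}$. So one can choose $\Lc_\pm\subset\{\pm\re u\ge\delta\}$, and the estimate follows from (\ref{Delta}).
\end{proof}

For $z+z'\notin\Zb$, Lemma~\ref{series} turns (\ref{Dexact}) into a series convergent on $\frac12<t<1$. For instance, $I=\{\frac12-\mu\}$, $J=\{\mu-\frac12\}$ contributes $-a^-s^{1-2\mu}$ to $\tilde\Delta_\chi(s)$, with
\[
a^-=\Gamma\br{2\mu,2\mu,1-z,1-z',1+w,1+w'}{2-2\mu,2-2\mu,z,z',w+2\mu,w'+2\mu}.
\]
This agrees with Proposition~7 of \cite{L}. The line $\re(z+z')=1$, which is excluded there, is covered by Theorem~\ref{hyp} except for one point. At that point a logarithm appears in the leading term.

\begin{cor}
Assume (\ref{C4}), $z+z'=1$, $z\notin\Zb$ and $w,w'\notin\Zb_{<0}$. Let $C_*$ be (\ref{C}) with the factor $G(1-z-z')$ omitted. Then, as $t\to1$,
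\[
D(t)=C_*(1-t)^{zz'}\bigl[-\ln(1-t)-a_*+o(1)\bigr],
\]
where $a_*=\psi(z)+\psi(z')+\psi(1+w)+\psi(1+w')-4\psi(1)$.
\end{cor}
\begin{proof}
Fix $\nu,\omega,\omega'$, and put $\varepsilon=1-2\mu$, $s=\frac{1-t}t$. As $\varepsilon\to0$, we have $C=C_*/\varepsilon+O(1)$ and $a^-=1+a_*\varepsilon+O(\varepsilon^2)$. Hence $s^{-zz'}D(t)-C(1-a^-s^\varepsilon)$ is holomorphic near $\varepsilon=0$. By the series expansion it is $O(s^{1/2})$, uniformly on a small circle around $0$. By the maximum principle the same bound holds at $\varepsilon=0$.
\end{proof}

\section{Limiting kernels}\label{slim}
The Whittaker kernel $K_L$ and the Macdonald kernel $K_M$ have the form $\lambda\,\frac{A(x)B(y)-B(x)A(y)}{x-y}$, with
\begin{align*}
\lambda_L&=\gamma\,\Gamma(1+\omega\pm\nu),&A_L&=x^{-1/2}W_{\frac12-\omega,\nu}(x),&B_L&=x^{-1/2}W_{-\frac12-\omega,\nu}(x),\\
\lambda_M&=\gamma,&A_M&=2\sqrt x\,K_{1-2\nu}(2\sqrt x),&B_M&=2K_{2\nu}(2\sqrt x).
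\end{align*}
Let $D_L(s)$ and $D_M(s)$ be their Fredholm determinants on $(s,\infty)$. Put $\chi_L=1/\Gamma(\frac12+u+\omega)$ and $\chi_M=1$.

\begin{thm}\label{lim}
Let $z,z',z+z'\notin\Zb\setminus\{0\}$. In the Whittaker case, let also $w,w+z,w+z',w+z+z'\notin\Zb_{<0}$. Then for all $s>0$
\[
D_L(s)=C_L\,s^{zz'}\tilde\Delta_{\chi_L}(s),\qquad D_M(s)=C_M\,s^{zz'}\tilde\Delta_{\chi_M}(s),
\]
where
\[
C_M=G\br{1-z,1+z,1-z',1+z'}{1-z-z',1+z+z'},\qquad C_L=C_M\,G\br{1+w,1+z+z'+w}{1+z+w,1+z'+w}.
\]
If $0<2\delta<1-|\re(z+z')|$, both functions $\tilde\Delta$ are $1+O(s^{2\delta})$ as $s\to0$. In particular, Conjectures~13 and~15 of \cite{L} hold.
\end{thm}
\begin{proof}
As before, it suffices to consider small parameters. The standard recurrence relations give
\begin{align*}
xA_L'&=-(\omega+\tfrac x2)A_L+(\omega^2-\nu^2)B_L,& xB_L'&=(\omega+\tfrac x2)B_L-A_L,\\
xA_M'&=\nu A_M-xB_M,& xB_M'&=-\nu B_M-A_M .
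\end{align*}
With $\mathcal E=x\partial_x+y\partial_y+1$, it follows that
\[
\mathcal E\bigl(e^{(y-x)/2}K_L\bigr)=-\lambda_L\,e^{-x/2}A_L(x)\,e^{y/2}B_L(y),\qquad
\mathcal EK_M=-\gamma B_M(x)B_M(y).
\]
Take $f,g$ from (\ref{chi}) with $\chi=\chi_L$ or $\chi=\chi_M$. By the Mellin-Barnes integrals for Whittaker and Macdonald functions \cite[\S\S13.16, 10.32]{dlmf}, in both cases the right side equals
\[
-\frac1{\sqrt{xy}}\int_{\Lc_+}f(u)x^{-u}\du\int_{\Lc_-}g(v)y^v\dv .
\]
Let $k$ denote $e^{(y-x)/2}K_L$ or $K_M$. Then $\partial_r\bigl(rk(rx,ry)\bigr)=(\mathcal Ek)(rx,ry)$, and $rk(rx,ry)\to0$ as $r\to\infty$. Integration over $r>1$ gives
\[
k(x,y)=\frac1{\sqrt{xy}}\int_{\Lc_+}\int_{\Lc_-}\frac{f(u)g(v)\,x^{-u}y^v}{u-v}\du\dv .
\]
By comparison with (\ref{Kfg}), the determinant on $(s,\infty)$ is $\Delta(s^{-1}|f,g)$. The last two paragraphs of the proof of Theorem~\ref{hyp} now apply. They give $C_M=\Gc(\mu)\Gc(-\mu)$, $C_L=C_M/\Gc(\omega)$ and the error estimate.
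\end{proof}

\section*{Appendix A}
The Barnes function \cite[\S5.17]{dlmf} is entire, vanishes exactly on $\Zb_{\le0}$, and satisfies $G(1)=1$, $G(1+x)=\Gamma(x)G(x)$. As $x\to\infty$ in the right half-plane,
\begin{equation}\tag{A.1}
\ln G(1+x)=\Bigl(\frac{x^2}2-\frac1{12}\Bigr)\ln x-\frac{3x^2}4+\frac x2\ln2\pi+\zeta'(-1)+o(1).
\end{equation}
Consequently, if $\sum\epsilon_j=\sum\epsilon_jy_j=0$, then
\begin{equation}\label{a2}\tag{A.2}
\prod_jG(1+m+y_j)^{\epsilon_j}\sim m^{\frac12\sum\epsilon_jy_j^2},\qquad m\to+\infty .
\end{equation}
The recurrence relation and the reflection formula for $\Gamma$ give
\begin{equation}\label{a3}\tag{A.3}
\hat G(x+1)=-\frac\pi{\sin\pi x}\,\hat G(x).
\end{equation}

\end{document}
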